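\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}

\begin{document}

\title[Growth of minimal graphs]{A short proof of the sharp growth bound for minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u>0$ solve the minimal surface equation in a plane domain $D$ and vanish on $\p D$. Weitsman proved that if $D$ is bounded by a Jordan arc and contains a sector of opening $\lambda>\pi$, then $u$ has order at most $\pi/\lambda$. We give a short, elementary proof which needs no assumption on the topology of $D$. One further comparison improves the conclusion to $u(z)=O(|z|^{\pi/\lambda})$.
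\vskip .1 truein
\noindent {\bf keywords.} minimal surface, maximum principle, order of growth
\end{abstract}

\maketitle

\section{Introduction}

Write the points of the plane as $z=x+iy$, and let $D$ be an unbounded domain. We are concerned with functions $u\in C^2(D)\cap C(\ol D)$ such that
\begin{equation}\label{mse}
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\quad\text{in } D
\end{equation}
and
\begin{equation}\label{bv}
u>0\quad\text{in } D,\qquad u=0\quad\text{on }\p D.
\end{equation}
The maximum and the order of $u$ are
$$
M(r)=\sup\{u(z): z\in D,\ |z|=r\},\qquad
\rho=\limsup_{r\to\infty}\frac{\log M(r)}{\log r},
$$
and $S_\lambda$ denotes the open sector $\{z\neq0:|\arg z|<\lambda/2\}$.

The possible growth depends on how wide $D$ is. No solution exists if $D$ lies in a sector of opening less than $\pi$, by a theorem of Nitsche \cite[p.~256]{Nitsche}. For wide domains, Weitsman \cite{W05} obtained the following lower bound.

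\begin{thmA}
Let $\p D$ be a piecewise differentiable arc, and let $\beta$ be the upper limit, as $r\to\infty$, of the angular measure of $D\cap\{|z|=r\}$. If $\beta\geq\pi$, then every solution of \eqref{mse} and \eqref{bv} has $\rho\geq\pi/\beta$.
\end{thmA}

In the other direction, Lundberg and Weitsman \cite{LW} showed that $M(r)=O(r)$ when $D$ is bounded by a Jordan arc and contains a sector of opening greater than $\pi$. They also constructed solutions of order $\pi/\beta$ for $\pi<\beta<2\pi$. Weitsman \cite{W21} then found the upper bound that matches these examples.

\begin{thmB}
Let $D$ be simply connected and bounded by a Jordan arc, with $S_\lambda\subset D$ and $\pi<\lambda\leq2\pi$. Then every solution of \eqref{mse} and \eqref{bv} has $\rho\leq\pi/\lambda$.
\end{thmB}

The proof in \cite{W21} parametrizes the whole graph by a half plane. It uses a case analysis of angular derivatives, a distortion theorem for quasiconformal mappings, and barriers furnished by the Jenkins--Serrin theory. Our purpose is to prove Theorem B without these tools. The topological hypotheses then become unnecessary.

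\begin{thm}\label{main}
Let $D$ be any domain containing $S_\lambda$, where $\pi<\lambda\leq2\pi$. Then every solution of \eqref{mse} and \eqref{bv} has $\rho\leq\pi/\lambda$.
\end{thm}

The main observation is that, for $\mu<1$, the harmonic function $A\operatorname{Re}z^\mu$ is a subsolution of the minimal surface equation in the sector where it is positive, however large $A$ may be. This gives a point on each large circle at which $u\leq Ar^\mu$. A Harnack inequality spreads the bound over a subsector, and a Phragm\'en--Lindel\"of argument carries it to the rest of $D$. The separate treatment of a subsector and its complement is taken from \cite{LW} and \cite{W21}, but we use no result of those papers.

The proof of Theorem \ref{main} occupies \S2 and \S3. In \S4 we add one more step and obtain a stronger conclusion.

\begin{thm}\label{strong}
Under the hypotheses of Theorem \ref{main}, $M(r)=O(r^{\pi/\lambda})$ as $r\to\infty$.
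\end{thm}

\section{Preliminaries}

Throughout, $u$ satisfies \eqref{mse} and \eqref{bv}, and $\Sigma$ is its graph, with gradient $\nabla_\Sigma$ and Laplacian $\Delta_\Sigma$. We identify functions on $D$ with functions on $\Sigma$. The one fact we need about minimal surfaces is that the coordinates $x$, $y$, $u$ are harmonic on $\Sigma$.

The first lemma produces the exponent.

\begin{lemma}\label{point}
Suppose that $S_\alpha\subset D$, where $\pi<\alpha\leq2\pi$. Let $\mu=\pi/\alpha$ and $A>u(1)$. Then for each $r>1$ there is a point $z_r=re^{i\theta}$, $|\theta|<\alpha/2$, such that
$$
u(z_r)<Ar^\mu\cos\mu\theta .
$$
\end{lemma}

\begin{proof}
Equation \eqref{mse} is equivalent to $Qu=0$, where
\begin{align*}
Qv&=(1+v_y^2)v_{xx}-2v_xv_yv_{xy}+(1+v_x^2)v_{yy}\\
&=(1+|\nabla v|^2)\Delta v-\tfrac12\nabla v\cdot\nabla|\nabla v|^2 .
\end{align*}
Take $v=A\operatorname{Re}z^\mu$, which is positive and harmonic in $S_\alpha$ and vanishes on $\p S_\alpha$. Its radial derivative $\mu v/|z|$ is positive, while $|\nabla v|=A\mu|z|^{\mu-1}$ is a function of $|z|$ alone with negative derivative. Hence $Qv>0$ in $S_\alpha$.

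The maximum of $v-u$ over $\ol{S_\alpha}\cap\{|z|\leq r\}$ is positive because $v(1)>u(1)$. So it is not attained on $\p S_\alpha$. Nor is it attained in $S_\alpha\cap\{|z|<r\}$, for at such a point we would have $\nabla v=\nabla u$ and $D^2v\leq D^2u$, and hence $Qv\leq Qu=0$. It is therefore attained at a point $z_r\in S_\alpha$ with $|z_r|=r$.
\end{proof}

Next we need a Harnack inequality. Estimates of this kind for positive solutions of \eqref{mse} are classical (see \cite{Finn}, \cite{Serrin}). The version below follows quickly from the expanding isothermal coordinates that go back to Lewy and are familiar from the proof of Bernstein's theorem in \cite[\S\S4--5]{Osserman}.

\begin{lemma}\label{harnack}
Let $z_1$ and $z_2$ be joined by a piecewise smooth path of length at most $\ell$, and suppose that $D$ contains the open disk of radius $d$ about each point of the path. Then
$$
\min\{u(z_2),d/4\}\leq e^{8\ell/d}\,u(z_1).
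$$
\end{lemma}

\begin{proof}
Let $B$ be one of these disks and $z_0$ its center. Put
$$
W=\sqrt{1+|\nabla u|^2},\qquad
G=\begin{pmatrix}1+u_x^2&u_xu_y\\ u_xu_y&1+u_y^2\end{pmatrix},
$$
so that $G$ is the metric of $\Sigma$. The equations $\Delta_\Sigma y=0$ and $\Delta_\Sigma x=0$ say precisely that the two rows of $G/W$ are curl free. Hence there is a map $L:B\to\mathbb R^2$ with Jacobian matrix $J=I+G/W$. As $G$ has eigenvalues $W^2$ and $1$, the symmetric matrix $J$ has eigenvalues $1+W$ and $1+1/W$, and
$$
J^{T}J=(1+1/W)^2\,G .
$$
Thus $L$ is conformal with respect to the metric of $\Sigma$.

Since $J\geq I$, integration along a segment gives $(L(a)-L(b))\cdot(a-b)\geq|a-b|^2$, so $|L(a)-L(b)|\geq|a-b|$ in $B$. It follows that $L$ is a diffeomorphism onto an open set containing the disk of radius $d$ about $L(z_0)$. In that disk $U=u\circ L^{-1}$ is positive and harmonic, so Poisson's formula gives $|\nabla U|\leq2U/d$ at the center. Therefore, at $z_0$,
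$$
|\nabla u|\leq(1+W)\frac{2u}{d}\leq(2+|\nabla u|)\frac{2u}{d}.
$$
If $u(z_0)\leq d/4$, this yields $|\nabla u|\leq 8u/d$ at $z_0$. Consequently $\log\min\{u,d/4\}$ is Lipschitz along the path, with constant $8/d$ with respect to arc length, and the lemma follows.
\end{proof}

The last lemma is essentially Lemma B of \cite{W21}, which has its origin in \cite{Nitsche} and \cite{Hwang}. We prove it directly with an explicit superharmonic function on $\Sigma$. Such functions, built from the space coordinates, are a known device for minimal surfaces (see, for example, \cite{CKMR}).

\begin{lemma}\label{outside}
Let $\pi<\alpha<2\pi$ and $0<\mu<1$. If $u(z)\leq C(1+|z|^\mu)$ in $D\cap\ol{S_\alpha}$ for some $C>0$, then $M(r)=O(r^\mu)$.
\end{lemma}

\begin{proof}
Let $\Omega=D\setminus\ol{S_\alpha}$ and $k=1/|\cos(\alpha/2)|$, so that $|z|\leq-kx$ on $\ol\Omega$. The function
$$
w=u-C\bigl(1+(-kx)^\mu\bigr)
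$$
satisfies $w\leq0$ on $\p\Omega$. It is subharmonic on the part of $\Sigma$ over $\Omega$, since $u$ and $x$ are harmonic and $t^\mu$ is concave. It suffices to show that $w\leq0$ in $\Omega$.

Put $R=\sqrt{x^2+y^2+u^2}$, $s=u-kx$ and $K=1+k^2$. Over $\Omega$ the function $s$ is harmonic, $s\geq R>0$, and $|\nabla_\Sigma s|^2\leq K$. Also
$$
\Delta_\Sigma R^2=2\bigl(|\nabla_\Sigma x|^2+|\nabla_\Sigma y|^2+|\nabla_\Sigma u|^2\bigr)=4
$$
and $|\nabla_\Sigma R|\leq1$, whence $R\,\Delta_\Sigma R=2-|\nabla_\Sigma R|^2\geq1$. Thus
$$
\Delta_\Sigma(s\log s)=\frac{|\nabla_\Sigma s|^2}{s}\leq\frac KR\leq K\Delta_\Sigma R,
$$
and $\psi=s\log s-KR+e^K$ is superharmonic. Moreover,
$$
\psi\geq s\log s-Ks+e^K>0 .
$$
For $\varepsilon>0$, the subharmonic function $w-\varepsilon\psi$ therefore has upper limit at most $0$ at each point of $\p\Omega$. It tends to $-\infty$ as $z\to\infty$ in $\Omega$, because $w\leq s$ and $s\geq|z|$. By the maximum principle $w\leq\varepsilon\psi$ in $\Omega$. Now let $\varepsilon\to0$.
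\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Fix $\alpha$ with $\pi<\alpha<\lambda$, and put $\mu=\pi/\alpha$ and $\delta=\sin\frac{\lambda-\alpha}2$. The arc
$$
\Gamma_r=\ol{S_\alpha}\cap\{|z|=r\}
$$
has length less than $2\pi r$, and the open disk of radius $\delta r$ about any of its points lies in $S_\lambda$. For $r>1$, Lemma \ref{point} gives a point $z_r\in\Gamma_r$ with $u(z_r)<Ar^\mu$, where $A$ does not depend on $r$. By Lemma \ref{harnack},
$$
\min\{u(z),\delta r/4\}\leq e^{16\pi/\delta}Ar^\mu,\qquad z\in\Gamma_r .
$$
Since $\mu<1$, the right side is less than $\delta r/4$ for large $r$, and then the minimum must be $u(z)$. As $u$ is bounded on bounded sets, we have $u(z)\leq C(1+|z|^\mu)$ in $D\cap\ol{S_\alpha}$ for some $C$. Lemma \ref{outside} now shows that $\rho\leq\pi/\alpha$. Letting $\alpha\to\lambda$, we obtain $\rho\leq\pi/\lambda$.
\end{proof}

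\section{Proof of Theorem \ref{strong}}

Here we apply Lemma \ref{point} in $S_\lambda$ itself, so $z_r$ may be close to $\p S_\lambda$. We move to a point well inside the sector by the argument of Hopf's boundary point lemma, with a catenoid as the barrier. This uses the comparison principle \cite[Theorem 10.1]{GT}: if two solutions of \eqref{mse} in a bounded domain are continuous on its closure and ordered on its boundary, then they are ordered inside.

\begin{proof}
Let $\mu=\pi/\lambda$. The complement $E$ of $S_\lambda$ is closed and convex and contains $0$. Write $d(z)=\operatorname{dist}(z,E)$. For $z=re^{i\theta}\in S_\lambda$ and $\phi=\lambda/2-|\theta|$ we have
\begin{equation}\label{dist}
d(z)=r\sin\bigl(\min\{\phi,\pi/2\}\bigr)\geq r\sin\mu\phi=r\cos\mu\theta .
\end{equation}
So for $r>1$, Lemma \ref{point} gives $z_r\in S_\lambda$ with $|z_r|=r$ and $u(z_r)<Ar^{\mu-1}d(z_r)$.

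Let $p$ be the point of $E$ nearest to $z_r$, and let $c=p+2r(z_r-p)/|z_r-p|$. By the convexity of $E$, we have $|p|\leq r$, and the disk $|z-c|<2r$ lies in $S_\lambda$. Also $|z_r-c|=2r-d(z_r)\geq r$. Put $a=2Ar^\mu$, and take $r$ so large that $a\leq r/2$. The catenoid
$$
V(z)=\int_{|z-c|}^{2r}\frac{a\,dt}{\sqrt{t^2-a^2}},\qquad r\leq|z-c|\leq2r,
$$
solves \eqref{mse}, vanishes on the outer circle, and is at most $2a$ on the inner circle. Furthermore,
$$
V(z_r)\geq \frac{a\,d(z_r)}{2r}>u(z_r).
$$
By the comparison principle, $u<V$ at some point $z_r'$ of the inner circle. This point satisfies
$$
u(z_r')<4Ar^\mu,\qquad d(z_r')\geq r,\qquad r\leq|z_r'|\leq4r .
$$

Now fix any $\alpha\in(\pi,\lambda)$, and let $\delta$ and $\Gamma_r$ be as in \S3. Join $z_r'$ to a given $z\in\Gamma_r$ by following the circle of radius $|z_r'|$ about $0$ within $S_\lambda$ to the positive axis, then the axis to $r$, and then $\Gamma_r$. This path has length less than $20r$, and by \eqref{dist} its distance from $E$ is at least $\delta r$. Lemma \ref{harnack} gives
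$$
\min\{u(z),\delta r/4\}\leq4e^{160/\delta}Ar^\mu,\qquad z\in\Gamma_r .
$$
As in \S3, it follows that $u(z)\leq C(1+|z|^\mu)$ in $D\cap\ol{S_\alpha}$. Lemma \ref{outside} then yields $M(r)=O(r^{\pi/\lambda})$.
\end{proof}

\end{document}
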